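\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tan}{\operatorname{Tan}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\title[Connected tangents and 1-rectifiability]{A Short Proof that Connected Tangent Spaces Imply 1-Rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof of the theorem of Bate and Valentine that a set of finite $\mathcal H^1$ measure in a complete metric space is $1$-rectifiable if it has positive lower density and only connected tangent spaces almost everywhere. It consists of one blow-up argument and one estimate for spanning trees of finite sets.
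\end{abstract}

\maketitle

\section{Introduction}

A subset $E$ of a metric space $(X,d)$ is called \emph{$n$-rectifiable} if countably many Lipschitz images of subsets of $\mathbb R^n$ cover $\mathcal H^n$-almost all of it, where $\mathcal H^n$ is Hausdorff measure.

For sets of finite measure and positive lower density, rectifiability can be read off from blow-ups. In Euclidean space, the theorem of Marstrand \cite{marstrand} and Mattila \cite{mattila} says that it suffices for the tangent measures, in the sense of Preiss \cite{preiss}, to be flat almost everywhere. In metric spaces, Kirchheim \cite{kirchheim} described the local structure of rectifiable sets, and Bate \cite{bate} proved that tangents supported on uniformly biLipschitz copies of $\mathbb R^n$ suffice. Bate and Valentine \cite{BV} then found that for $n=1$ it is enough for the tangents to be connected. The purpose of this note is to give a simpler proof of their result.

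Write $\mathcal C^*$ for the class of pointed metric measure spaces whose measure has connected support.

\begin{theorem}[Bate--Valentine]\label{main}
Suppose that $E$ is an $\mathcal H^1$-measurable subset of a complete metric space $(X,d)$ and that $\mathcal H^1(E)<\infty$. Then the following three conditions are equivalent.
\begin{enumerate}
\item $E$ is $1$-rectifiable.
\item At $\mathcal H^1$-a.e.\ $x\in E$ we have $\Theta^1_*(E,x)>0$ and
\[\Tan(X,d,\mathcal H^1\llcorner E,x)=\{(\mathbb R,|\cdot|,\mathcal H^1/2,0)\}.\]
\item At $\mathcal H^1$-a.e.\ $x\in E$ we have $\Theta^1_*(E,x)>0$ and
\[\Tan(X,d,\mathcal H^1\llcorner E,x)\subset\mathcal C^*.\]
\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) is a known consequence of Kirchheim's work, which we quote from \cite{bate} just as \cite{BV} does, and (2)$\Rightarrow$(3) is trivial. The content of the theorem is (3)$\Rightarrow$(1). We prove this in full and use no result of \cite{BV}. The argument applies unchanged to any finite asymptotically doubling measure, even one that is singular to $\mathcal H^1$; see Theorem \ref{measures}.

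The proof in \cite{BV} is by contradiction. Developing the circle pairs of Besicovitch \cite{besicovitch}, it uses covering arguments and continua in $\ell_\infty$ to find many well separated gaps in a purely unrectifiable set. It also upgrades connectedness of tangents to a uniform, localised condition on chains. It then shows that the tangents force too much measure into the gaps.

We keep the idea that a connected tangent forces measure into a gap, but we look for that measure in the whole \emph{moat}
\[\{w\in X: t<d(w,A)<2t\}\]
around one side $A$ of the gap. The intermediate value theorem, applied in a tangent, shows that the moat has measure at least $ct$. Now take a \emph{finite} set $P$ of good points and, for each dyadic $t$, group it into clusters by linking points at distance at most $4t$. The moats of all clusters at all scales are automatically disjoint. A cluster that merges with another at the next scale does so along an edge of length at most $8t$, and its moat pays for that edge. Thus $P$ has a spanning tree whose length is bounded independently of $P$, and a Lipschitz parametrisation follows by compactness. Since disjointness comes for free, nothing has to be localised or selected by a covering argument. No continua or unrectifiable sets appear, and we never need to know that the good points form a measurable set.

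Several of these ideas have a history. Lower bounds for the measure lying between two separated sets are central to the work of Preiss and Ti\v ser \cite{PT} on Besicovitch's $1/2$ problem, and to the recent preprint of Wang and Zhao \cite{WZ} on that problem in Hilbert spaces. Closest in spirit to our construction is the theorem of Azzam and Mourgoglou \cite{AM} on doubling measures with connected support. They build a curve from bridges over porous dyadic cubes and bound its length by the measure of the holes. Their sufficient condition for rectifiability also follows from our tree estimate (Remark \ref{AMremark}). The tree is a dyadic version of that of Kruskal \cite{kruskal}. Comparing its length with a packing of moats, and the word itself, come from combinatorial optimisation; see J\"unger and Pulleyblank \cite{JP} and Goemans and Williamson \cite{GW}. Walking around a tree to obtain a tour is standard, as is testing for Lipschitz parametrisations on finite subsets; compare Balka and Keleti \cite{BK}. Our contribution is to combine these ideas by weighing the moats of finite subsets with the given measure.

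In \S\ref{prelims} we state the background results that we quote. The blow-up argument is in \S\ref{tangents} and the tree estimate is in \S\ref{trees}. They are combined in \S\ref{results}.

\section{Preliminaries}\label{prelims}

Closed and open balls are written $B(x,r)$ and $U(x,r)$, and $d(w,A)$ is the distance from a point $w$ to a set $A$. Measures are Borel regular and finite on bounded sets.

\subsection{Density and Doubling}
For a measure $\mu$ on $X$, put
\[\Theta^1_*(\mu,x)=\liminf_{r\to0}\frac{\mu(B(x,r))}{2r},\qquad
\Theta^{*1}(\mu,x)=\limsup_{r\to0}\frac{\mu(B(x,r))}{2r}.\]
When $\mu$ is the restriction $\mathcal H^1\llcorner E$, we write $E$ in place of $\mu$. We call $\mu$ \emph{asymptotically doubling} if
\[\limsup_{r\to0}\frac{\mu(B(x,2r))}{\mu(B(x,r))}<\infty\qquad\text{for $\mu$-a.e.\ }x.\]
If $E$ is $\mathcal H^1$-measurable and $\mathcal H^1(E)<\infty$, then $\Theta^{*1}(E,x)\le1$ for $\mathcal H^1$-a.e.\ $x\in E$ \cite[2.10.19]{federer}. Hence $\mathcal H^1\llcorner E$ is asymptotically doubling as soon as its lower density is positive almost everywhere.

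\subsection{Tangents of metric measure spaces}
We use the same tangents as \cite{bate,BV}. Complete separable pointed metric measure spaces $(X_i,d_i,\mu_i,x_i)$ \emph{converge} to $(Y,\rho,\nu,y)$ if all of them, and $Y$, embed isometrically into one complete separable space $(Z,\lambda)$ in such a way that every base point goes to the same $z\in Z$ and $\mu_i\to\nu$ weak* in $Z$. Here measures are identified with their images, and the test functions are bounded and continuous with bounded support. This is convergence in the metric $d_*$ of \cite{bate}; see \cite[Propositions 2.13 and 2.20]{bate}.

By \cite[Proposition 2.13]{bate}, weak* convergence in $Z$ is uniform on Lipschitz test functions: if $R>0$ and $h_i\colon Z\to[0,1]$ are $1$-Lipschitz with support in $B(z,R)$, then
\begin{equation}\label{uniform}
\int h_i\,d\mu_i-\int h_i\,d\nu\to0.
\end{equation}
We also have the usual inequalities, for $p\in Z$ and $r>0$,
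\begin{equation}\label{portmanteau}
\begin{split}
\nu(U(p,r))&\le\liminf_{i\to\infty}\mu_i(U(p,r)),\\
\nu(B(p,r))&\ge\limsup_{i\to\infty}\mu_i(B(p,r)).
\end{split}
\end{equation}

For $x\in\supp\mu$, the set $\Tan(X,d,\mu,x)$ consists of the limits of the \emph{blow-ups}
\[\left(X,\frac d{t_i},\frac{\mu}{\mu(B(x,t_i))},x\right),\qquad t_i\to0.\]
It depends only on the support of $\mu$, so $X$ may be replaced by any closed separable subset that carries $\mu$. We quote two facts about tangents.

\begin{prop}[{\cite[Proposition 5.3]{bate}}]\label{compactness}
Let $\mu$ be an asymptotically doubling measure on a complete separable metric space. For $\mu$-a.e.\ $x$, every sequence $t_i\to0$ has a subsequence along which the blow-ups at $x$ converge.
\end{prop}

\begin{prop}[{\cite[Theorem 1.2, (1)$\Rightarrow$(2)]{bate}, after \cite{kirchheim}}]\label{easy}
Let $E$ be an $\mathcal H^1$-measurable, $1$-rectifiable subset of a complete metric space, with $\mathcal H^1(E)<\infty$. At $\mathcal H^1$-a.e.\ $x\in E$ we have $\Theta_*^1(E,x)>0$, and the only tangent of $\mathcal H^1\llcorner E$ is $(\mathbb R,|\cdot|,\mathcal H^1/2,0)$.
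\end{prop}

The second of these plays no part in the proof of (3)$\Rightarrow$(1).

\section{Connected Tangents and Moats}\label{tangents}

In this section we show that connected tangents put a definite amount of measure into the moat around one side of any small gap.

\begin{definition}
Let $A\subset X$ be non-empty and $t>0$. The \emph{moat} of $A$ at scale $t$ is the open set
\[M(A,t)=\{w\in X:t<d(w,A)<2t\}.\]
For $x,y\in X$, we call $(A,x,y)$ a \emph{$t$-gap} if
\[x\in A,\qquad d(x,y)\le8t,\qquad d(y,A)\ge4t.\]
\end{definition}

Fix a measure $\mu$ on a complete separable space $X$. For $m\in\mathbb N$, let $G_m$ be the set of those $x\in X$ for which
\begin{equation}\label{Gm}
\mu(B(x,r))\ge r/m\quad\text{and}\quad\mu(B(x,2r))\le m\,\mu(B(x,r))
\end{equation}
for all $0<r<1/m$.

\begin{lemma}\label{moatlemma}
Suppose that $x\in G_m$ satisfies the conclusion of Proposition \ref{compactness} and that $\Tan(X,d,\mu,x)\subset\mathcal C^*$. Then there is $n\in\mathbb N$ such that
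\begin{equation}\label{moatbound}
\mu(M(A,t))\ge t/n
\end{equation}
for every $0<t<1/n$ and every $t$-gap $(A,x,y)$ with $y\in G_m$.
\end{lemma}

\begin{proof}
If not, then for each $i\in\mathbb N$ there are $0<t_i<1/i$ and a $t_i$-gap $(A_i,x,y_i)$ with $y_i\in G_m$ and $\mu(M(A_i,t_i))<t_i/i$. We consider only $i>8m$, and put $\mu_i=\mu/\mu(B(x,t_i))$. Since $B(x,t_i)\subset B(y_i,16t_i)$, the doubling condition at $y_i$ and the density condition at $x$ give, respectively,
\begin{equation}\label{twobounds}
\mu_i(B(y_i,t_i))\ge m^{-4}\qquad\text{and}\qquad\mu_i(M(A_i,t_i))\le m/i.
\end{equation}

Pass to a subsequence along which $(X,d/t_i,\mu_i,x)$ converges, and realise the convergence as $\mu_i\to\nu$ in a space $(Z,\lambda)$ with base point $z$. By hypothesis $\supp\nu$ is connected. It contains $z$, because \eqref{portmanteau} and the doubling condition at $x$ give $\nu(B(z,2^{-k}))\ge m^{-k}$ for all $k\in\mathbb N$.

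Let $u_i\colon Z\to[0,\infty)$ be the distance to the image of $A_i$ under the $i$th embedding. These functions are $1$-Lipschitz and vanish at $z$. As $Z$ is separable, a further subsequence converges pointwise to a $1$-Lipschitz function $u$ with $u(z)=0$. On the $i$th copy of $X$ we have $u_i=d(\cdot,A_i)/t_i$. In particular, the image of $B(y_i,t_i)$ lies in $B(z,9)\cap\{u_i\ge3\}$. So \eqref{twobounds} yields
\begin{equation}\label{inZ}
\mu_i\big(B(z,9)\cap\{u_i\ge3\}\big)\ge m^{-4}\qquad\text{and}\qquad\mu_i(\{1<u_i<2\})\to0.
\end{equation}

Define
\[h_i=\max\big\{0,\min\{1,\ u_i-2,\ 10-\lambda(z,\cdot)\}\big\},\]
and define $h$ in the same way from $u$. Each $h_i$ is $1$-Lipschitz, is supported in $B(z,10)$ and equals $1$ on $B(z,9)\cap\{u_i\ge3\}$. By dominated convergence, \eqref{uniform} and \eqref{inZ},
\[\int h\,d\nu=\lim_{i\to\infty}\int h_i\,d\nu=\lim_{i\to\infty}\int h_i\,d\mu_i\ge m^{-4}.\]
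Hence $u>2$ at some point of $\supp\nu$.

Since $u(z)=0$ and $\supp\nu$ is connected, there is $p\in\supp\nu$ with $u(p)=3/2$. For large $i$ we have $|u_i(p)-3/2|<1/4$, and so $U(p,1/4)\subset\{1<u_i<2\}$. Now \eqref{portmanteau} and \eqref{inZ} give $\nu(U(p,1/4))=0$, which is impossible for $p\in\supp\nu$.
\end{proof}

\section{Moats and Spanning Trees}\label{trees}

We next turn a lower bound for the measure of moats into a parametrisation. Here $X$ is an arbitrary metric space and $K$ is an arbitrary subset.

\begin{prop}\label{treeprop}
Let $\mu$ be a finite measure on $X$, let $K\subset X$ and let $c>0$. Suppose that
\[\mu(M(A,t))\ge ct\]
for every $t>0$ and every $t$-gap $(A,x,y)$ with $A\subset K$ and $y\in K$. Then $K$ is a $1$-Lipschitz image of a subset of $[0,L]$, where $L=16\mu(X)/c$.
\end{prop}

\begin{proof}
Fix a non-empty finite set $P\subset K$, and let $t$ range over the numbers $2^k$, $k\in\mathbb Z$. Let $\Gamma_t$ be the graph on $P$ in which distinct points are adjacent if their distance is at most $4t$. We regard its components as subsets of $P$, and write $\mathcal A_t$ for the set of components of $\Gamma_t$ that are not components of $\Gamma_{2t}$.

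\emph{Step 1: packing the moats.} Let $A\in\mathcal A_t$. Every point of $P\setminus A$ is at distance more than $4t$ from $A$, and some edge of $\Gamma_{2t}$ joins a point $x\in A$ to a point $y\in P\setminus A$. Thus $(A,x,y)$ is a $t$-gap and $\mu(M(A,t))\ge ct$.

If $w\in M(A,t)$, then $d(w,A)<2t$, so every point of $P\setminus A$ is at distance more than $2t$ from $w$. Therefore $t<d(w,P)<2t$, and the points of $P$ nearest to $w$ belong to $A$. The first fact determines the dyadic number $t$ from $w$, and the second then determines $A$. So the moats $M(A,t)$, over all $t$ and all $A\in\mathcal A_t$, are pairwise disjoint. It follows that
\begin{equation}\label{packing}
\sum_t t\,\#\mathcal A_t\le\mu(X)/c.
\end{equation}

\emph{Step 2: a short tour of $P$.} The graph $\Gamma_t$ has no edges when $t$ is small and is connected when $t$ is large. Suppose that we have chosen a spanning tree of each component of $\Gamma_t$. If a component of $\Gamma_{2t}$ is the union of $j\ge2$ components of $\Gamma_t$, then these all belong to $\mathcal A_t$, and $j-1$ edges of $\Gamma_{2t}$ join their trees into one. So we obtain spanning trees of the components of $\Gamma_{2t}$ by adding at most $\#\mathcal A_t$ edges, each of length at most $8t$. Starting from a small $t$ and repeating, we arrive at a spanning tree of $P$. By \eqref{packing}, its total length is at most $8\mu(X)/c=L/2$.

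Walk around this tree, traversing each edge twice, and let $g(x)\in[0,L]$ be the length covered when $x\in P$ is first reached. By the triangle inequality,
\begin{equation}\label{expanding}
d(x,y)\le|g(x)-g(y)|\qquad\text{for all }x,y\in P.
\end{equation}

\emph{Step 3: from $P$ to $K$.} The product space $[0,L]^K$ is compact. For finite $P\subset K$, the functions $g\colon K\to[0,L]$ that satisfy \eqref{expanding} form a closed subset $C_P$ of it, which is non-empty by Step 2. Since $C_{P\cup Q}\subset C_P\cap C_Q$, some $g$ belongs to every $C_P$. This $g$ satisfies $d(x,y)\le|g(x)-g(y)|$ for all $x,y\in K$. It is therefore injective, and $g^{-1}\colon g(K)\to K$ is a $1$-Lipschitz surjection.
\end{proof}

\section{Rectifiability from Connected Tangents}\label{results}

It remains to split the space into countably many pieces on which the constant in Lemma \ref{moatlemma} is uniform.

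\begin{theorem}\label{measures}
Let $\mu$ be a finite, asymptotically doubling measure on a complete separable metric space $(X,d)$. Suppose that $\Theta^1_*(\mu,x)>0$ and $\Tan(X,d,\mu,x)\subset\mathcal C^*$ for $\mu$-a.e.\ $x$. Then countably many Lipschitz images of subsets of $\mathbb R$ cover $\mu$-almost all of $X$.
\end{theorem}

\begin{proof}
By the density and doubling hypotheses, $\mu$-almost every point lies in some $G_m$. Let $G_{m,n}$ be the set of $x\in G_m$ for which the conclusion of Lemma \ref{moatlemma} holds with the integer $n$. By that lemma and Proposition \ref{compactness}, the sets $G_{m,n}$ cover $\mu$-almost all of $X$. Since $X$ is separable, each $G_{m,n}$ is a countable union of sets $K$ of diameter at most $1/n$.

Fix such a $K$, and let $(A,x,y)$ be a $t$-gap with $A\subset K$ and $y\in K$. Then $x\in G_{m,n}$, $y\in G_m$ and $4t\le d(x,y)\le1/n$, so \eqref{moatbound} holds. By Proposition \ref{treeprop} with $c=1/n$, the set $K$ is a Lipschitz image of a subset of $\mathbb R$.
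\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{easy} is the implication (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) holds because $\mathbb R$ is connected. Assume (3). The set $E$ is separable because $\mathcal H^1(E)<\infty$, so after replacing $X$ by the closure of $E$ we may assume that $X$ is separable. The measure $\mu=\mathcal H^1\llcorner E$ is finite and, as noted in \S\ref{prelims}, asymptotically doubling. Theorem \ref{measures} now gives (1).
\end{proof}

\begin{remark}\label{AMremark}
Azzam and Mourgoglou \cite{AM} show that, if $\mu$ is doubling and $X=\supp\mu$ is connected, then $\{x:\Theta^1_*(\mu,x)>0\}$ is covered by countably many Lipschitz images of subsets of $\mathbb R$. This too follows from Proposition \ref{treeprop}. The set in question is a countable union of sets $K$ for which, for some $m$, the diameter of $K$ is at most $1/m$ and $\mu(B(a,r))\ge r/m$ for all $a\in K$ and $0<r<1/m$.

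Let $(A,x,y)$ be a $t$-gap with $A\subset K$ and $y\in K$, so that $t\le1/(4m)$. By connectedness there is $p\in X$ with $d(p,A)=3t/2$. Choose $a\in A$ with $d(a,p)<2t$. Then $B(p,t/4)\subset M(A,t)$ and $B(a,t)\subset B(p,4t)$. Hence $\mu(M(A,t))\ge t/(mD^4)$, where $D$ is the doubling constant. All these moats lie in a fixed ball of radius $2/m$, and we apply Proposition \ref{treeprop} to the restriction of $\mu$ to that ball.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} J. Azzam and M. Mourgoglou, \emph{A characterization of $1$-rectifiable doubling measures with connected supports}, Anal. PDE \textbf{9} (2016), 99--109.

\bibitem{BK} R. Balka and T. Keleti, \emph{Lipschitz images and dimensions}, arXiv:2308.02639.

\bibitem{bate} D. Bate, \emph{Characterising rectifiable metric spaces using tangent spaces}, Invent. Math. \textbf{230} (2022), 995--1070.

\bibitem{BV} D. Bate and P. Valentine, \emph{Characterising $1$-rectifiable metric spaces via connected tangent spaces}, arXiv:2503.15159.

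\bibitem{besicovitch} A. S. Besicovitch, \emph{On the fundamental geometrical properties of linearly measurable plane sets of points (II)}, Math. Ann. \textbf{115} (1938), 296--329.

\bibitem{federer} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{GW} M. X. Goemans and D. P. Williamson, \emph{A general approximation technique for constrained forest problems}, SIAM J. Comput. \textbf{24} (1995), 296--317.

\bibitem{JP} M. J\"unger and W. Pulleyblank, \emph{New primal and dual matching heuristics}, Algorithmica \textbf{13} (1995), 357--380.

\bibitem{kirchheim} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem{kruskal} J. B. Kruskal, \emph{On the shortest spanning subtree of a graph and the traveling salesman problem}, Proc. Amer. Math. Soc. \textbf{7} (1956), 48--50.

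\bibitem{marstrand} J. M. Marstrand, \emph{Hausdorff two-dimensional measure in $3$-space}, Proc. London Math. Soc. (3) \textbf{11} (1961), 91--108.

\bibitem{mattila} P. Mattila, \emph{Hausdorff $m$ regular and rectifiable sets in $n$-space}, Trans. Amer. Math. Soc. \textbf{205} (1975), 263--274.

\bibitem{preiss} D. Preiss, \emph{Geometry of measures in $\mathbb R^n$: distribution, rectifiability, and densities}, Ann. of Math. (2) \textbf{125} (1987), 537--643.

\bibitem{PT} D. Preiss and J. Ti\v ser, \emph{On Besicovitch's $\frac12$-problem}, J. London Math. Soc. (2) \textbf{45} (1992), 279--287.

\bibitem{WZ} Z. Wang and S. Zhao, \emph{Besicovitch's $1/2$ problem in Hilbert spaces}, arXiv:2612.46731.

\end{thebibliography}

\end{document}
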